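\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}^{*}}

\begin{document}

\title{Chebyshev's bias for analytic $L$-functions without the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chebyshev's bias, $L$-functions, limiting distributions}
\subjclass[2020]{Primary 11N45; Secondary 11M41, 11K70}

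\begin{abstract}
We give a short proof of Devin's theorem that the prime number race attached to a finite set of
analytic $L$-functions has a limiting logarithmic distribution, including the tail bound and the
values of the mean and variance. No form of the Riemann Hypothesis is assumed.
The proof applies Plancherel's identity on a line that approaches the rightmost zeros.
It needs no explicit formula and no estimate for sums over pairs of zeros, and it uses neither the
Wiener--Ikehara theorem nor the Kronecker--Weyl theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The study of prime number races began with Chebyshev's remark of 1853 that primes of the form
$4n+3$ tend to outnumber those of the form $4n+1$. Such a bias is now measured by the distribution of a
normalized error term on the logarithmic scale. Under the Riemann Hypothesis, Cram\'er \cite{Cramer}
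computed the mean square of the error term in the Prime Number Theorem, and Wintner \cite{Wintner} showed
that it has a limiting distribution. Rubinstein and Sarnak \cite{RS} built the theory of races in
arithmetic progressions on this idea. Still under the relevant Riemann Hypothesis, general
$L$-functions were treated by Kaczorowski and Ramar\'e \cite{KR} and by Akbary, Ng and Shahabi \cite{ANS}.

Fiorilli \cite{Fio} removed the Riemann Hypothesis in the case of an elliptic curve, by normalizing
with the supremum of the real parts of the zeros. Devin \cite[Th.~2.1]{Dev} extended his result to
finite sets of $L$-functions satisfying three analytic axioms. Her proof starts from a truncated
explicit formula and controls the high zeros by expanding a square into a sum over pairs of zeros.
The later treatments known to us, such as \cite{FJ,BHU,Hayani}, also rest on explicit formulas.
Bailleul \cite{Bai} made the equidistribution step more elementary, keeping the same analytic input.

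\medskip

In this paper we prove Devin's theorem without inverting the Laplace transform of the counting
function. We compare this transform with its polar parts in $L^{2}$ on a vertical line. The only
estimate required is a bound on segments of length $1$, and the triangle inequality gives it one zero at
a time.

\subsection{Setting}

We write $s=\sigma+it$. The order of a meromorphic function $L$ at $\rho$ is denoted by $m(L,\rho)$; it
is negative at a pole. The following axioms are those of \cite[Def.~1.1]{Dev}.

\begin{defi}\label{Def_L}
A Dirichlet series $L(f,s)=\sum_{n\geq1}\lambda_{f}(n)n^{-s}$ is an \emph{analytic $L$-function} if the
following hold for some positive integers $d$ and $q$.
\begin{enumerate}
\item For $\sigma>1$ one has $L(f,s)=\prod_{p}\prod_{j=1}^{d}(1-\alpha_{j}(p)p^{-s})^{-1}$, the series
and the product being absolutely convergent, and $\lvert\alpha_{j}(p)\rvert=1$ when $p\nmid q$.
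\item For some $\kappa_{1},\dots,\kappa_{d}$ with $\re\kappa_{j}>-1$, the function
\[
\Lambda(f,s)=q^{s/2}\pi^{-ds/2}\prod_{j=1}^{d}\Gamma\Big(\frac{s+\kappa_{j}}{2}\Big)\,L(f,s)
\]
is meromorphic of order $1$ on $\mathbf{C}$ and has no pole outside $\{0,1\}$. It satisfies
$\Lambda(f,s)=\epsilon(f)\Lambda(\overline{f},1-s)$, where $\lvert\epsilon(f)\rvert=1$ and
$\Lambda(\overline{f},\cdot)$ is the completion of the series with coefficients $\overline{\lambda_{f}(n)}$.
\item\label{Ax3} The product $L(f^{(2)},s)=\prod_{p}\prod_{j=1}^{d}(1-\alpha_{j}(p)^{2}p^{-s})^{-1}$
continues meromorphically to a neighbourhood of $\{\sigma\geq1\}$, where it has no zero or pole except
possibly at $s=1$.
\end{enumerate}
\end{defi}

\subsection{The race attached to a set of $L$-functions}

Fix a finite non-empty set $\cS$ of analytic $L$-functions stable under $f\mapsto\overline{f}$, and
complex numbers $(a_{f})_{f\in\cS}$ with $a_{\overline{f}}=\overline{a_{f}}$. Implied constants may depend
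on these data. Put
\[
\beta=\sup\{\re\rho : L(f,\rho)=0\text{ for some }f\in\cS\}.
\]
Then $\frac12\leq\beta\leq1$. The upper bound comes from the Euler product. The lower bound comes from
the functional equation, since $\Lambda(f,\cdot)$ has infinitely many zeros: otherwise it would be
$e^{bs}$ times a rational function, contrary to Stirling's formula as $s\to+\infty$.

Let $\cZ$ be the set, possibly empty, of all $\gamma>0$ such that $L(f,\beta+i\gamma)=0$ for some
$f\in\cS$, and write
\[
M(\gamma)=\sum_{f\in\cS}a_{f}\,m(L(f,\cdot),\beta+i\gamma),\qquad n_{f}=m(L(f,\cdot),1).
\]
The race is described by the real-valued function
\[
E(x)=\frac{\log x}{x^{\beta}}S(x),\qquad\text{where}\quad
S(x)=\sum_{f\in\cS}a_{f}\Big(\sum_{p\leq x}\lambda_{f}(p)+n_{f}\Li(x)\Big).
\]

\begin{defi}
A probability measure $\mu$ on $\R$ is the \emph{limiting logarithmic distribution} of $E$ if
$\frac1Y\int_{2}^{Y}g(E(e^{y}))\diff y\to\int g\diff\mu$ as $Y\to\infty$, for every bounded Lipschitz
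function $g$. We write $\delta(\cS)$ for the limit of $\frac1Y\int_{2}^{Y}\mathbf{1}_{S(e^{y})\geq0}\diff y$
when it exists.
\end{defi}

\section{Statement of the results}

\subsection{Limiting distribution}

\begin{theo}[{Devin \cite[Th.~2.1]{Dev}}]\label{Th_main}
The function $E$ has a limiting logarithmic distribution $\mu$. For some $C>0$ and all $A>0$,
\[
\mu(\R\setminus[-A,A])\ll\exp(-C\sqrt{A}).
\]
The mean and the variance of $\mu$ are respectively
\[
m_{\cS}=\sum_{f\in\cS}a_{f}\Big(m(L(f^{(2)},\cdot),1)\mathbf{1}_{\beta=1/2}
-\frac{m(L(f,\cdot),\beta)}{\beta}\mathbf{1}_{\beta<1}\Big)
\qquad\text{and}\qquad
2\sum_{\gamma\in\cZ}\frac{\lvert M(\gamma)\rvert^{2}}{\beta^{2}+\gamma^{2}}.
\]
\end{theo}

\begin{Rk}
\begin{enumerate}
\item The factor $\mathbf{1}_{\beta<1}$ is not printed in \cite[Th.~2.1]{Dev}. When $\beta=1$, the
contribution of $s=1$ has already been cancelled by the term $\Li(x)$, so the mean is $0$. This agrees
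with the remark following \cite[Prop.~4.1]{Dev}.
\item The proof in \cite[\S4]{Dev} uses Perron's formula with a contour shift, a mean square bound for the
high zeros adapted from \cite{Fio,RS}, a separate bound for the zeros to the left of $\sigma=\beta$, the
Wiener--Ikehara theorem, an integrated explicit formula, and the Kronecker--Weyl theorem. None of these
occurs below, nor does the Prime Number Theorem. The analytic tools we quote are Hadamard's
factorization, Stirling's formula, Chebyshev's bound $\sum_{p\leq x}\log p\ll x$, and the theorems of
Plancherel and Paley--Wiener. Unlike the explicit formula, our argument gives no rate of convergence in
$Y$; the theorem asserts none.
\item Several ingredients are classical. Plancherel's identity has long been used for mean squares of
error terms, for instance in the divisor problem \cite[\S12.5]{Tit}. The proof of Lemma~\ref{Lem_zeros}
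adapts the usual derivation of the local expansion of $\zeta'/\zeta$ \cite[Ch.~15]{Dav}, and
Lemma~\ref{Lem_squares} is akin to the majorant principle \cite[Ch.~7]{Mon}. That almost periodic
functions have distributions (Lemma~\ref{Lem_dist}) has been known since the 1930s; see \cite{JW} and
\cite[Th.~2.9]{ANS}. What we have not seen elsewhere is the use of Lemma~\ref{Lem_Tauber} in place of the
explicit formula.
\end{enumerate}
\end{Rk}

\subsection{Continuity under an extra hypothesis}

For completeness we also recover Devin's criterion for the existence of the bias.

\begin{theo}[{Devin \cite[Th.~2.2]{Dev}}]\label{Th_cont}
Let $W\subset\cZ$ be a finite set on which $M$ is not identically zero. Suppose that the
$\mathbf{Q}$-spans of $W$ and of $\cZ\setminus W$ meet only in $0$. Then $\mu$ has no atoms and
$\delta(\cS)$ exists.
\end{theo}

The condition on $M$ is implicit in \cite{Dev}, where the proof uses it. Some such condition is needed,
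since $\mu$ is a point mass when all the $a_{f}$ vanish.

\section{Proof of Theorem \ref{Th_main}}

For a function $F$ on $[0,\infty)$ we put
\[
\cM(F)=\lim_{Y\to\infty}\frac1Y\int_{0}^{Y}F(y)\diff y\quad\text{(if the limit exists)},\qquad
\lVert F\rVert^{2}=\limsup_{Y\to\infty}\frac1Y\int_{0}^{Y}\lvert F(y)\rvert^{2}\diff y .
\]
Note that $\lVert\cdot\rVert$ satisfies the triangle inequality. A trigonometric polynomial
$P(y)=\sum c_{\gamma}e^{i\gamma y}$, with distinct real frequencies $\gamma$, has $\cM(P)=c_{0}$ and
$\lVert P\rVert^{2}=\sum\lvert c_{\gamma}\rvert^{2}$. Set $\cE(y)=E(e^{y})$ for $y\geq2$ and $\cE(y)=0$ for
$y<2$. We deduce the theorem from the following approximation.

\begin{prop}\label{Prop_approx}
For $T\geq2$, the trigonometric polynomial
\[
P_{T}(y)=m_{\cS}-2\re\sum_{\gamma\in\cZ,\ \gamma\leq T}\frac{M(\gamma)}{\beta+i\gamma}e^{i\gamma y}
\]
satisfies $\lVert\cE-P_{T}\rVert^{2}\ll(\log T)^{2}/T$ and $\sup\lvert P_{T}\rvert\ll(\log T)^{2}$.
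\end{prop}

Subsection~\ref{Sub_Tauber} reduces approximations of this kind to a local bound on a Laplace transform.
We check the bound in Subsection~\ref{Sub_tame}, prove the proposition in Subsection~\ref{Sub_back}, and
deduce the theorem in Subsection~\ref{Sub_dist}. Subsection~\ref{Sub_ram} settles a point about the primes
dividing $q$.

\subsection{Preliminary result on Laplace transforms}\label{Sub_Tauber}

Write $\widehat{\phi}(s)=\int_{0}^{\infty}\phi(y)e^{-sy}\diff y$. We use the following two theorems
\cite[Th.~9.13, Th.~19.2]{Rudin}.
\begin{itemize}
\item (Plancherel) If $e^{-ay}\phi\in L^{2}(0,\infty)$ and $\sigma>a$, then
$\int_{\R}\lvert\widehat{\phi}(\sigma+it)\rvert^{2}\diff t
=2\pi\int_{0}^{\infty}\lvert\phi(y)\rvert^{2}e^{-2\sigma y}\diff y$.
\item (Paley--Wiener) If $G$ is holomorphic for $\sigma>a$ and
$\sup_{\sigma>a}\int_{\R}\lvert G(\sigma+it)\rvert^{2}\diff t<\infty$, then $G=\widehat{\phi}$ in that
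half-plane for some $\phi$ with $e^{-ay}\phi\in L^{2}(0,\infty)$.
\end{itemize}

Put $\ell_{\tau}=\log(\lvert\tau\rvert+3)$. We call a function $H$ \emph{tame} if it is holomorphic for
$\sigma>\beta$ and
\begin{equation}\label{Eq_tame}
\int_{\tau}^{\tau+1}\lvert H(\sigma+it)\rvert^{2}\diff t\ll\frac{\ell_{\tau}^{2}}{\sigma-\beta}
\qquad\text{uniformly for }\beta<\sigma\leq2\text{ and }\tau\in\R .
\end{equation}
Tame functions form a vector space. It contains the holomorphic functions that are $O(\ell_{t})$ for
$\beta<\sigma\leq2$. It also contains $1/(s-\rho)$ whenever $\re\rho\leq\beta$, because
\begin{equation}\label{Eq_pole}
\int_{\R}\frac{\diff t}{\lvert\sigma+it-\rho\rvert^{2}}=\frac{\pi}{\sigma-\re\rho}\leq\frac{\pi}{\sigma-\beta}.
\end{equation}

\begin{lem}\label{Lem_Tauber}
Let $\Theta$ be measurable on $[0,\infty)$ with $\Theta(y)\ll e^{y}$. Suppose that $\widehat{\Theta}$
continues from $\sigma>1$ to a function $G$, meromorphic in a neighbourhood of $\{\sigma\geq\beta\}$ and
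with only simple poles, such that $sG(s)$ is tame. Let $c_{\gamma}$ be the residue of $G$ at
$\beta+i\gamma$. Then for $T\geq2$,
\[
\Big\lVert e^{-\beta y}\Theta(y)-\sum_{\lvert\gamma\rvert\leq T}c_{\gamma}e^{i\gamma y}\Big\rVert^{2}
\ll\frac{(\log T)^{2}}{T}.
\]
\end{lem}

\begin{proof}
Since $\lvert s\rvert\gg1+\lvert t\rvert$, summing \eqref{Eq_tame} over unit intervals gives
\begin{equation}\label{Eq_tail}
(\sigma-\beta)\int_{\lvert t\rvert\geq T}\lvert G(\sigma+it)\rvert^{2}\diff t\ll\frac{\ell_{T}^{2}}{T+1}
\qquad(\beta<\sigma\leq2,\ T\geq0).
\end{equation}
Let $\beta<a<2$. The integral $\int_{\R}\lvert G(\sigma+it)\rvert^{2}\diff t$ is bounded for
$a<\sigma\leq2$ by \eqref{Eq_tail}, and for $\sigma\geq2$ by Plancherel's identity. The Paley--Wiener
theorem gives $G=\widehat{\phi}$ with $e^{-ay}\phi\in L^{2}$, and Plancherel's identity for $\phi-\Theta$
on the line $\sigma=2$ shows that $\phi=\Theta$ almost everywhere. Thus $e^{-ay}\Theta\in L^{2}$ for every
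$a>\beta$, and $G=\widehat{\Theta}$ for $\sigma>\beta$.

Now fix $T$, and let $\Delta(y)$ be the difference to be estimated. The Laplace transform of
$e^{\beta y}\Delta(y)$ is $G-R$, where $R(s)=\sum_{\lvert\gamma\rvert\leq T}c_{\gamma}/(s-\beta-i\gamma)$.
On the line $\sigma=\beta+1/Y$, with $Y\geq1$, Plancherel's identity gives
\[
\frac1Y\int_{0}^{Y}\lvert\Delta(y)\rvert^{2}\diff y
\leq\frac{e^{2}}{Y}\int_{0}^{\infty}\lvert\Delta(y)\rvert^{2}e^{-2y/Y}\diff y
=\frac{e^{2}}{2\pi Y}\int_{\R}\lvert(G-R)(\sigma+it)\rvert^{2}\diff t .
\]
Choose $T'>T$ such that $G$ has no pole $\beta+i\gamma$ with $T<\lvert\gamma\rvert\leq T'$. Then $G-R$ has
no pole on the compact rectangle $\beta\leq\sigma\leq2$, $\lvert t\rvert\leq T'$, so it is bounded there.
For $\lvert t\rvert\geq T'$ we have $R(s)\ll_{T}1/\lvert t\rvert$. The right-hand side is therefore
\[
\ll\frac1Y\int_{\lvert t\rvert\geq T}\lvert G(\sigma+it)\rvert^{2}\diff t+O_{T}\Big(\frac1Y\Big).
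\]
Apply \eqref{Eq_tail} with $\sigma-\beta=1/Y$, and let $Y\to\infty$.
\end{proof}

\subsection{Zeros and squares of primes}\label{Sub_tame}

\begin{lem}\label{Lem_zeros}
For $f\in\cS$, the function $\frac{L'}{L}(f,s)-\frac{n_{f}}{s-1}$ is tame. Moreover $L(f,\cdot)$ has
$O(\ell_{\tau})$ zeros $\beta+i\gamma$ with $\tau\leq\gamma\leq\tau+1$, counted with multiplicity.
\end{lem}

\begin{proof}
Multiply $\Lambda(f,s)$ by $(s-1)^{-n_{f}}$ and by a suitable power of $s$, so as to obtain an entire
function $\xi$ of order at most $1$ with $\xi(0)\xi(1)\neq0$. Its zeros $\rho$ are zeros of $L(f,\cdot)$, so
$\re\rho\leq\beta$, and the functional equation gives $\re\rho\geq0$. By Hadamard's factorization,
$\sum_{\rho}\lvert\rho\rvert^{-2}<\infty$ and
\begin{equation}\label{Eq_Hadamard}
\frac{\xi'}{\xi}(s)=b+\sum_{\rho}\Big(\frac1{s-\rho}+\frac1\rho\Big)
\end{equation}
for a constant $b$. Stirling's formula and $\Gamma(z)=\Gamma(z+1)/z$ give
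\begin{equation}\label{Eq_Stirling}
\frac{L'}{L}(f,s)-\frac{n_{f}}{s-1}=\frac{\xi'}{\xi}(s)+\sum_{j=1}^{d}\frac1{s+\kappa_{j}}+O(\ell_{t})
\qquad(\tfrac12\leq\sigma\leq2).
\end{equation}
If $\re(-\kappa_{j})>0$, then $\Lambda(f,\cdot)$ is finite at $-\kappa_{j}$ while the gamma factor has a
pole there, so $L(f,-\kappa_{j})=0$. Hence $\re(-\kappa_{j})\leq\beta$ for every $j$, and for the first
assertion it suffices to show that $\xi'/\xi$ is tame.

Let $s_{0}=2+i\tau$ and $w_{\rho}=\lvert s_{0}-\rho\rvert^{-2}$. The Euler product and
\eqref{Eq_Stirling} give $\frac{\xi'}{\xi}(s_{0})\ll\ell_{\tau}$. Since
$w_{\rho}\leq\re\frac{1}{s_{0}-\rho}$ and $\re\frac1\rho\geq0$, taking real parts in \eqref{Eq_Hadamard}
yields
\begin{equation}\label{Eq_weights}
\sum_{\rho}w_{\rho}\ll\ell_{\tau}.
\end{equation}
For $\beta<\sigma\leq2$ and $\tau\leq t\leq\tau+1$ we have $\lvert s-s_{0}\rvert\leq2$, hence
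\[
\Big\lvert\frac{\xi'}{\xi}(s)-\frac{\xi'}{\xi}(s_{0})\Big\rvert
\leq2\sum_{\rho}w_{\rho}\frac{\lvert s_{0}-\rho\rvert}{\lvert s-\rho\rvert}
\leq2\sum_{\rho}w_{\rho}\Big(1+\frac{2}{\lvert s-\rho\rvert}\Big).
\]
By \eqref{Eq_pole}, each bracket has norm $O((\sigma-\beta)^{-1/2})$ in $L^{2}([\tau,\tau+1],\diff t)$.
The triangle inequality and \eqref{Eq_weights} now give \eqref{Eq_tame} for $\xi'/\xi$.

The second assertion also follows from \eqref{Eq_weights}. Indeed a zero of $\xi$ on the segment in
question has $w_{\rho}\geq\frac14$, and on that segment the orders of $\xi$ and $L(f,\cdot)$ can differ only
at $1$ and at the points $-\kappa_{j}$.
\end{proof}

\begin{lem}\label{Lem_squares}
If the sequence $(b_{p})$ is bounded, then $H(s)=\sum_{p}b_{p}p^{-2s}\log p$ is tame.
\end{lem}

\begin{proof}
For $\sigma>\frac12$, the function $H(s+i\tau)/s$ is the Laplace transform of
$\sum_{p^{2}\leq e^{y}}b_{p}p^{-2i\tau}\log p$. By Chebyshev's bound this sum is $O(e^{y/2})$, uniformly in
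$\tau$. So for $\beta<\sigma\leq2$, Plancherel's identity gives
\[
\int_{\tau}^{\tau+1}\lvert H(\sigma+it)\rvert^{2}\diff t
\leq5\int_{\R}\frac{\lvert H(\sigma+it+i\tau)\rvert^{2}}{\sigma^{2}+t^{2}}\diff t
\ll\int_{0}^{\infty}e^{(1-2\sigma)y}\diff y\leq\frac{1}{2(\sigma-\beta)}.\qedhere
\]
\end{proof}

\subsection{Back to $E(x)$}\label{Sub_back}

\begin{proof}[Proof of Proposition~\ref{Prop_approx}]
For $f\in\cS$ and $k\geq1$, let $D_{f,k}(s)=\sum_{p}\sum_{j}\alpha_{j}(p)^{k}p^{-ks}\log p$. The real
function
\[
\Theta(y)=\sum_{f\in\cS}a_{f}\Big(\sum_{p\leq e^{y}}\lambda_{f}(p)\log p+n_{f}(e^{y}-1)\Big)
\]
is $O(e^{y})$, and $s\widehat{\Theta}(s)=\sum_{f}a_{f}\big(D_{f,1}(s)+\frac{n_{f}}{s-1}\big)$ for $\sigma>1$.
In the same half-plane the Euler products give
\[
-\frac{L'}{L}(f,s)=\sum_{k\geq1}D_{f,k}(s),\qquad-\frac{L'}{L}(f^{(2)},2s)=\sum_{k\geq1}D_{f,2k}(s).
\]
We have $\lvert\alpha_{j}(p)\rvert=1$ for $p\nmid q$, and $\lvert\alpha_{j}(p)\rvert<\sqrt{p}$ for $p\mid q$
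(Lemma~\ref{Lem_ram}). So for some $\eta>0$, the terms of all the $D_{f,k}$ with $k\geq3$ form an
absolutely convergent series on $\sigma\geq\frac12-\eta$. Writing $\equiv$ for equality up to a bounded
holomorphic function on $\sigma>\frac12-\eta$, we get
\[
s\widehat{\Theta}(s)\equiv-\sum_{f\in\cS}a_{f}\Big(\frac{L'}{L}(f,s)-\frac{n_{f}}{s-1}+D_{f,2}(s)\Big),
\qquad-D_{f,2}(s)\equiv\frac{L'}{L}(f^{(2)},2s).
\]
By the first relation and Lemmas~\ref{Lem_zeros} and~\ref{Lem_squares}, $s\widehat{\Theta}(s)$ continues to a
tame function. By the second relation and Definition~\ref{Def_L}(\ref{Ax3}), $-D_{f,2}$ continues to a
neighbourhood of $\{\sigma\geq\frac12\}$, where its only possible singularity is a simple pole at $\frac12$
with residue $\frac12m(L(f^{(2)},\cdot),1)$. So Lemma~\ref{Lem_Tauber} applies, and the residues of
$\widehat{\Theta}$ on the line $\sigma=\beta$ are
\[
c_{0}=m_{\cS},\qquad c_{\gamma}=-\frac{M(\gamma)}{\beta+i\gamma},\qquad
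c_{-\gamma}=\overline{c_{\gamma}}\qquad(\gamma>0),
\]
the last equality because $\Theta$ is real. Hence $F(y)=e^{-\beta y}\Theta(y)$ satisfies
$\lVert F-P_{T}\rVert^{2}\ll(\log T)^{2}/T$. In particular $\int_{0}^{y}F(u)^{2}\diff u\ll y$ for $y\geq2$.

Partial summation gives $S(e^{y})=\Theta(y)/y+\int_{1}^{y}\Theta(u)u^{-2}\diff u+O(1)$ for $y\geq2$, that is,
\[
\cE(y)-F(y)=y\int_{1}^{y}F(u)\frac{e^{-\beta(y-u)}}{u^{2}}\diff u+O(ye^{-\beta y}).
\]
Splitting the range at $y/2$ shows that $\int_{1}^{y}e^{-2\beta(y-u)}u^{-4}\diff u\ll y^{-4}$. By the
Cauchy--Schwarz inequality, $\cE(y)-F(y)\ll y^{-1/2}$. Thus $\lVert\cE-F\rVert=0$, which proves the first
bound. The second follows from the count of zeros in Lemma~\ref{Lem_zeros}:
\[
\sup\lvert P_{T}\rvert\ll\sum_{0\leq n\leq T}\frac{\ell_{n}}{n+1}\ll(\log T)^{2}.\qedhere
\]
\end{proof}

\subsection{Existence of the distribution, mean and variance}\label{Sub_dist}

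\begin{lem}\label{Lem_dist}
Let $F:[0,\infty)\to\R$ be measurable and locally bounded. Let $P_{T}$ be real trigonometric polynomials
with $\varepsilon_{T}:=\lVert F-P_{T}\rVert\to0$ as $T\to\infty$, and let $B_{T}>0$ satisfy
$\lvert P_{T}\rvert\leq B_{T}$. Then the law $\nu_{Y}$ of $F(y)$, for $y$ uniform in $[0,Y]$, converges
weakly to a probability measure $\nu$. One has
\[
\int g\diff\nu=\lim_{T\to\infty}\cM(g\circ P_{T})
\]
for every bounded Lipschitz function $g$, and also for $g(x)=x$ and $g(x)=x^{2}$. Moreover
$\nu(\{\lvert x\rvert>2B_{T}\})\leq\varepsilon_{T}^{2}/B_{T}^{2}$.
\end{lem}

\begin{proof}
Every power of $P_{T}$ is a trigonometric polynomial, so it has a mean value. By Weierstrass approximation
on $[-B_{T},B_{T}]$, the mean $\cM(g\circ P_{T})$ exists for every continuous $g$. If $g$ is
$K$-Lipschitz, the upper and lower limits of $\int g\diff\nu_{Y}$ lie within $K\varepsilon_{T}$ of
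$\cM(g\circ P_{T})$. Hence $\lim_{Y}\int g\diff\nu_{Y}$ and $\lim_{T}\cM(g\circ P_{T})$ exist and are equal.
The family $(\nu_{Y})_{Y\geq1}$ is tight because $\lVert F\rVert<\infty$, and its weak limit points agree on
bounded Lipschitz functions. By Helly's theorem it converges weakly to a probability measure $\nu$.

Wherever $\lvert F\rvert>2B_{T}$, we have $\lvert F\rvert\leq2\lvert F-P_{T}\rvert$. Therefore
\[
\limsup_{Y\to\infty}\int_{\lvert x\rvert>2B_{T}}x^{2}\diff\nu_{Y}(x)\leq4\varepsilon_{T}^{2}.
\]
Since $\{\lvert x\rvert>2B_{T}\}$ is open, this gives the last assertion. It also says that $x^{2}$ is
uniformly integrable as $Y\to\infty$, so the first two moments of $\nu_{Y}$ converge to those of $\nu$.
Thus $\int x\diff\nu=\cM(F)=\lim\cM(P_{T})$ and
$\int x^{2}\diff\nu=\lVert F\rVert^{2}=\lim\lVert P_{T}\rVert^{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_main}]
By Proposition~\ref{Prop_approx}, the lemma applies to $\cE$ with
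$\varepsilon_{T}^{2}\ll(\log T)^{2}/T$ and $B_{T}=B(\log T)^{2}$ for a constant $B>0$. So $\mu$ exists. Its
mean is $\lim\cM(P_{T})=m_{\cS}$, and its variance is
\[
\lim_{T\to\infty}\lVert P_{T}\rVert^{2}-m_{\cS}^{2}
=2\sum_{\gamma\in\cZ}\frac{\lvert M(\gamma)\rvert^{2}}{\beta^{2}+\gamma^{2}}.
\]
For large $A$, take $T=\exp\sqrt{A/(2B)}$, so that $2B_{T}=A$. Then
$\mu(\R\setminus[-A,A])\leq\varepsilon_{T}^{2}/B_{T}^{2}\ll1/T$, which is the tail bound with
$C=(2B)^{-1/2}$. For bounded $A$ the tail bound is trivial.
\end{proof}

\subsection{The primes dividing $q$}\label{Sub_ram}

In the usual examples $\lvert\alpha_{j}(p)\rvert\leq1$ for every $p$, and this subsection is not needed.
Definition~\ref{Def_L} states no such bound for $p\mid q$, so we check that it implies the one used above.
The argument is a variant of the classical positivity argument on the line $\sigma=1$.

\begin{lem}\label{Lem_ram}
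For an analytic $L$-function, $\lvert\alpha_{j}(p)\rvert<\sqrt{p}$ for all $j$ and all $p\mid q$.
\end{lem}

\begin{proof}
Let $Z(s)$ be $L(f^{(2)},s)$ with the Euler factors at the primes dividing $q$ removed. Suppose that
$\lvert\alpha_{j}(p_{0})\rvert^{2}\geq p_{0}$ for some $p_{0}\mid q$. By Definition~\ref{Def_L}(\ref{Ax3}),
$Z$ vanishes at every $s\neq1$ with $p_{0}^{s}=\alpha_{j}(p_{0})^{2}$. As $Z$ has no zero with $\sigma>1$, it
has infinitely many distinct zeros $1+it_{1},1+it_{2},\dots$.

Put $v_{p}=\varepsilon p^{-1-\varepsilon}\log p$ and let $\varepsilon\to0^{+}$. Then
$\sum_{p}v_{p}p^{-iu}\to-m(\zeta,1+iu)$, which equals $1$ for $u=0$ and is at most $0$ for real $u\neq0$.
For fixed $N$, the Cauchy--Schwarz inequality therefore gives
\[
N\leq\lim_{\varepsilon\to0^{+}}\varepsilon\Big\lvert\sum_{n\leq N}\frac{Z'}{Z}(1+\varepsilon+it_{n})\Big\rvert
\leq d\limsup_{\varepsilon\to0^{+}}\sum_{p}v_{p}\Big\lvert\sum_{n\leq N}p^{-it_{n}}\Big\rvert\leq d\sqrt{N}.
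\]
This is false for $N>d^{2}$.
\end{proof}

\section{Continuity under an additional hypothesis}

The convolution argument below follows \cite{MN,Dev2,Bai}, and the use of null level sets follows
\cite{Bai}. We phrase it in terms of moments, so that no equidistribution theorem is needed. By
Lemma~\ref{Lem_dist}, a real trigonometric polynomial $P$ has a limiting distribution $\mu_{P}$. This
measure has compact support, so it is determined by its moments $\cM(P^{k})$.

\begin{proof}[Proof of Theorem~\ref{Th_cont}]
For $T\geq\max(2,\max W)$, write $P_{T}=Q+R_{T}$, where $Q$ collects the terms with frequencies in $\pm W$.
By hypothesis, a frequency of $Q^{j}$ and a frequency of $R_{T}^{k}$ have sum $0$ only if both are $0$.
Hence $\cM(Q^{j}R_{T}^{k})=\cM(Q^{j})\cM(R_{T}^{k})$ for all $j,k\geq0$, and so
$\mu_{P_{T}}=\mu_{Q}*\mu_{R_{T}}$.

Let $\omega_{1},\dots,\omega_{r}$ be a basis of the free abelian group generated by $W$. Then
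$Q(y)=\widetilde{Q}(\omega_{1}y,\dots,\omega_{r}y)$ for a non-constant real trigonometric polynomial
$\widetilde{Q}$ on $(\R/2\pi\mathbf{Z})^{r}$. The powers $Q^{k}$ and $\widetilde{Q}^{k}$ have the same
constant term, so $\mu_{Q}$ is the law of $\widetilde{Q}$ under the uniform measure. The level sets of a
non-constant real-analytic function on $\R^{r}$ have measure zero. Thus $\mu_{Q}$ has no atoms, and
$\Omega(h)=\sup_{x}\mu_{Q}((x-h,x+h))$ tends to $0$ with $h$.

By the convolution formula, $\mu_{P_{T}}((x-h,x+h))\leq\Omega(h)$ for every $x$. Since
$\mu_{P_{T}}\to\mu$ weakly by Lemma~\ref{Lem_dist}, the same bound holds for $\mu$. So $\mu$ has no atoms.
In particular $\mu(\{0\})=0$, and weak convergence gives $\delta(\cS)=\mu([0,\infty))$.
\end{proof}

\end{document}
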